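\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\av}{\mathbf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\basis}{\mathfrak{M}}
\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\obs}{\mathscr{O}}
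\newcommand{\eps}{\varepsilon}
\newcommand{\join}{\bowtie}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}

\title[Local averages and mod-Gaussian moduli spaces]{Local averages: a short route to\\ three mod-Gaussian moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray, M\'eliot and Nikeghbali showed that the observables of the random graphs, permutations and partitions attached to a graphon, a permuton or a Thoma parameter obey uniform bounds on cumulants, and are generically mod-Gaussian. In this paper, we give one short proof for the three cases, with the same or better constants. Each observable is written as the average of a bounded local kernel over tuples of indices; for partitions, the kernel comes from the Jucys--Murphy elements. The spanning tree bound on joint cumulants is proved from scratch, by an induction in which two neighbouring variables are multiplied together.
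\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Our goal is to simplify the proof of the main result of F\'eray, M\'eliot and Nikeghbali \cite{FMN20}, which describes the fluctuations of three families of random combinatorial objects. We first recall the estimates to be proved and the models to which they apply. Throughout, $[n]=\{1,\ldots,n\}$.

\subsection{The method of cumulants}

The cumulants of a bounded real random variable $S$ are defined by the expansion $\log\esper[\E^{zS}]=\sum_{r\geq1}\kappa^{(r)}(S)\,z^r/r!$ near $0$.

\begin{definition}[Method of cumulants]\label{def:mc}
Let $D_n,N_n>0$ with $D_n/N_n\to0$. A sequence $(S_n)$ satisfies the hypotheses of the method of cumulants, with parameters $(D_n,N_n,A)$ and limits $(\sigma^2,L)$, if
\begin{align}
|\kappa^{(r)}(S_n)|&\leq N_n\,(2D_n)^{r-1}\,r^{r-2}A^r\qquad\text{for all }r\geq1;\tag{MC1}\label{mc1}\\
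\kappa^{(2)}(S_n)/(N_nD_n)&=\sigma^2+o\big((D_n/N_n)^{1/3}\big);\tag{MC2}\label{mc2}\\
\kappa^{(3)}(S_n)/(N_nD_n^2)&=L+o(1).\tag{MC3}\label{mc3}
\end{align}
\end{definition}

\noindent In \cite{FMN20} the two error terms are written multiplicatively. This makes no difference when the limits are non-zero. When they vanish, the errors have to be read additively: the edge count of an Erd\H{o}s--R\'enyi graph has positive variance, although $\sigma^2=0$.

\subsection{The three families of models}\label{sec:models}

Each family has a space of parameters $\Mcal$, and a graded commutative algebra of observables $\obs$, whose component $\obs_k$ of degree $k$ has a combinatorial basis $\basis(k)$. An observable $f$ takes a value $f(m)=t(f,m)$ at each $m\in\Mcal$, linearly in $f$. Finally, a parameter $m$ produces random elements $M_n(m)$ of $\Mcal$.
\medskip

\noindent\emph{Graphs.} A graphon $\gamma$ is represented by a symmetric measurable function $w:[0,1]^2\to[0,1]$. The set $\basis(k)$ consists of the simple graphs on $[k]$, one for each isomorphism class. The product is the disjoint union, and
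$$t(F,\gamma)=\int_{[0,1]^k}\prod_{\{a,b\}\in E_F}w(x_a,x_b)\,dx_1\cdots dx_k.$$
Given independent uniform variables $X_i$ and $U_{\{i,j\}}$ in $[0,1]$, the graph $G_n(\gamma)$ on $[n]$ joins $i\neq j$ when $U_{\{i,j\}}\leq w(X_i,X_j)$. The graphon $M_n(\gamma)$ is the step function given by its adjacency matrix.
\medskip

\noindent\emph{Permutations.} A permuton $\pi$ is a probability measure on $[0,1]^2$ with uniform marginals. The \emph{pattern} of $k$ points, with no ties in either coordinate, is the permutation which sends the rank of each abscissa to the rank of the corresponding ordinate. Here $\basis(k)$ is the symmetric group $\sym(k)$, and $t(\tau,\pi)$ is the probability that $k$ independent points with law $\pi$ have pattern $\tau$. For $\tau\in\sym(k)$ and $\rho\in\sym(k')$, the coefficient of $\sigma\in\sym(k+k')$ in $\tau\times\rho$ is the proportion of $k$-subsets of the diagram $\{(i,\sigma(i))\}$ which have pattern $\tau$ and whose complement has pattern $\rho$.

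Let $\sigma_n(\pi)$ be the pattern of $n$ independent points with law $\pi$. The permuton $M_n(\pi)$ is the uniform measure on the $n$ cells of the $n\times n$ grid that form the diagram of $\sigma_n(\pi)$. For $n\geq k$ we also consider $t(\tau,\sigma_n(\pi))$, the proportion of $k$-subsets of this diagram with pattern $\tau$.
\medskip

\noindent\emph{Partitions.} A Thoma parameter $\omega=(\alpha,\beta)$ is a pair of non-increasing non-negative sequences with $\sum_s(\alpha_s+\beta_s)\leq1$. The set $\basis(k)$ consists of the integer partitions $\rho$ of $k$, the product is the union of the parts, and $t(\rho,\omega)=\prod_at(\rho_a,\omega)$, where
$$t(1,\omega)=1\qquad;\qquad t(k,\omega)=\sum_s\big(\alpha_s^k-(-\beta_s)^k\big)\quad\text{for }k\geq2.$$
For a partition $\lambda$ of $n$, let $V^\lambda$ be the corresponding irreducible representation of $\sym(n)$, and $\chi^\lambda$ its character divided by its dimension. The law of the random partition $\lambda_n(\omega)$ is the central measure \cite{Tho64,KV81}, characterised by
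\begin{equation}
\esper\big[\chi^{\lambda_n(\omega)}(\sigma)\big]=\prod_{c\text{ cycle of }\sigma}t(|c|,\omega)\qquad\text{for all }\sigma\in\sym(n).\label{eq:thoma}
\end{equation}
The Frobenius coordinates of $\lambda$ are $a_s=\lambda_s-s+\frac12$ and $b_s=\lambda'_s-s+\frac12$, where $s$ runs over the diagonal boxes and $\lambda'$ is the conjugate partition. They add up to $n$. We set $\omega(\lambda)=((a_s/n)_s,(b_s/n)_s)$ and $M_n(\omega)=\omega(\lambda_n(\omega))$.
\medskip

In all three cases $|f(m)|\leq1$ for $f\in\basis(k)$. Moreover, $(f\times g)(m)=f(m)\,g(m)$. This is clear for graphs and partitions, and it is checked for permutations in Section \ref{sec:perm}.

\subsection{Main results}

Fix one of the three families, a parameter $m$ and an integer $k\geq1$. For $f\in\basis(k)$, set
$$T_n(f)=t(f,M_n(m))\qquad;\qquad\eps_n=\frac{k^2}{n}.$$
For permutations, the two theorems below also hold with $T_n(\tau)=t(\tau,\sigma_n(\pi))$ and $n\geq k$. Together they contain Theorems 21, 26 and 29 of \cite{FMN20} (numbered as in the arXiv version). We write $\kappa(\cdot,\ldots,\cdot)$ for joint cumulants.

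\begin{theorem}[Cumulants and concentration of the observables]\label{thm:main}
Let $f,g,h\in\basis(k)$.
\begin{enumerate}
\item For all $r\geq1$, we have $|\kappa^{(r)}(T_n(f))|\leq r^{r-2}\,(2\eps_n)^{r-1}$.
\item We have $|\esper[T_n(f)]-f(m)|\leq\eps_n$, and
\begin{align*}
\kappa(T_n(f),T_n(g))&=\eps_n\,\big(\kappa_2(f,g)(m)+O(n^{-1})\big);\\
\kappa(T_n(f),T_n(g),T_n(h))&=\eps_n^2\,\big(\kappa_3(f,g,h)(m)+O(n^{-1})\big).
\end{align*}
The linear maps $\kappa_r:\obs_k^{\otimes r}\to\obs$ are given by \eqref{eq:k2} and \eqref{eq:k3}, and the implied constants depend only on $k$.
\item For all $x>0$,
\begin{align*}
\proba\big[|T_n(f)-\esper[T_n(f)]|\geq x\big]&\leq2\exp\Big(-\frac{nx^2}{4k}\Big);\\
\proba\big[|T_n(f)-f(m)|\geq x\big]&\leq2\exp\Big(-\frac{nx^2}{9k^2}\Big).
\end{align*}
\end{enumerate}
\end{theorem}

By the first two items, whenever $D_n/N_n=\eps_n$, the sequence $S_n=N_nT_n(f)$ satisfies Definition \ref{def:mc} with $A=1$ and
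$$\sigma^2=\kappa_2(f,f)(m)\qquad;\qquad L=\kappa_3(f,f,f)(m).$$
This covers the two choices made in \cite{FMN20}, namely $(D_n,N_n)=(k^2n^{k-1},n^k)$ and $(D_n,N_n)=(k\binom{n-1}{k-1},\binom nk)$. The first concentration inequality appears there with $9k^2$ in place of $4k$.

\begin{theorem}[Mod-Gaussian convergence and its companions]\label{thm:estimates}
Suppose that $\sigma^2>0$. Write $T_n=T_n(f)$, $v_n=\var(T_n)/\eps_n$ and $Y_n=(T_n-\esper[T_n])/\sqrt{\var(T_n)}$, and let $Z$ be a standard Gaussian variable.
\begin{enumerate}[start=0]
\item With $X_n=\eps_n^{-2/3}(T_n-\esper[T_n])$ and $t_n=v_n\eps_n^{-1/3}$, we have $\esper[\E^{zX_n}]\,\E^{-t_nz^2/2}\to\E^{Lz^3/6}$, locally uniformly on $\CC$.
\item The Kolmogorov distance satisfies $\dkol(Y_n,Z)\leq76.36\,\sqrt{\eps_n}\,v_n^{-3/2}$. In particular, $Y_n$ converges in law to $Z$.
\item If $y_n\to+\infty$ and $y_n=o(n^{1/4})$, then
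$$\proba[\pm Y_n\geq y_n]=\frac{\E^{-y_n^2/2}}{y_n\sqrt{2\pi}}\,\exp\Big(\pm\frac{L\sqrt{\eps_n}}{6\sigma^3}\,y_n^3\Big)\,(1+o(1)).$$
For any sequence $y_n=o(n^{1/6})$, we have $\proba[Y_n\geq y_n]=\proba[Z\geq y_n]\,(1+o(1))$.
\item If $0<\delta<\frac12$, $y\in\R$ and $B\subset\R$ is Jordan measurable with measure $|B|$, then
$$\eps_n^{-\delta}\,\proba[Y_n-y\in\eps_n^\delta B]\to\frac{\E^{-y^2/2}}{\sqrt{2\pi}}\,|B|.$$
\end{enumerate}
For graphs and permutations, items \textup{(1)--(3)} remain true if $Y_n$ is centred at $f(m)$ rather than at $\esper[T_n]$.
\end{theorem}

\subsection{Earlier proofs and outline of the paper}

The proof in \cite{FMN20} treats the three families one after the other, and it imports its hardest step from \cite{FMN16}. That step, which sharpens estimates of Janson \cite{Jan88}, bounds a joint cumulant by a count of spanning trees in a dependency graph. In \cite[Chapter 9]{FMN16}, the cumulant is expanded over set partitions, equal terms are collected, their coefficients are estimated through alternating sums over connected subgraphs, and the result is resummed by an identity on spanning trees. The case of partitions needs in addition the non-commutative estimates of \cite[Chapter 11]{FMN16} for character values, and the positivity of a change of basis in the Kerov--Olshanski algebra. More recently, Dasgupta, Warsi and Chatterjee \cite{DWC26} obtained tree bounds for the cumulants of quantum U-statistics, from a graph expansion and Penrose's tree-graph identity.

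In Section \ref{sec:local}, we prove the tree bound of \cite{FMN16} by a direct induction, which needs none of these expansions and allows the variables not to commute. It rests on the simplest case of the formula of Leonov and Shiryaev \cite{LS59} for cumulants of products. We have not found this induction in the literature. We then compute the second and third cumulants once for all the models, by the count that \cite{FMN20} carries out for graphs. Our setting is a variant of the quantum U-statistics of Gu\c{t}\u{a} and Butucea \cite{GB10}. In Section \ref{sec:concentration}, we adapt to it the averaging argument of Hoeffding \cite[Section 5]{Hoe63}.

Section \ref{sec:three} shows that the three families fit in this setting. For partitions, the use of cumulants in the group algebra follows \cite{Sni06,FMN16}, and the relation between Frobenius moments, contents and Jucys--Murphy elements is classical \cite{KO94,Fer12}. What we add is that this relation yields a kernel of norm at most $1$ indexed exactly by $[n]^k$, so that no change of basis is required.

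Once the models are defined, the proof of Theorem \ref{thm:main} quotes only Cayley's formula, Hoeffding's lemma and the spectrum of the Jucys--Murphy elements. In Section \ref{sec:moduli}, we deduce Theorem \ref{thm:estimates} and the statement on moduli spaces. There, like \cite{FMN20}, we use general results on normal approximation and the known topology of the three spaces.

\section{Cumulants of local averages}\label{sec:local}

In this section, we isolate the structure that the three models share, and we derive from it the first two items of Theorem \ref{thm:main}.

\subsection{Local structures and kernels}

\begin{definition}[Local structure]
A local structure on $[n]$ consists of a unital $C^*$-algebra $\Acal$, a tracial state $\phi$, and unital $C^*$-subalgebras $\Acal_I$, increasing with $I\subset[n]$, such that
$$xy=yx\quad\text{and}\quad\phi(xy)=\phi(x)\,\phi(y)\qquad\text{whenever }x\in\Acal_I,\ y\in\Acal_J,\ I\cap J=\emptyset.$$
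A kernel is a map $K:[n]^k\to\Acal$ with $K(\bi)\in\Acal_{\{i_1,\ldots,i_k\}}$ and $\|K(\bi)\|\leq1$ for all $\bi$. Its local average is $\av[K(\bi)]$.
\end{definition}

Here $\av$ is the mean over an auxiliary random tuple $\bi$. This tuple is uniform in $[n]^k$, except for the variables $t(\tau,\sigma_n(\pi))$, for which it is uniform among the injective tuples. Our arguments apply to both laws, which are invariant under relabelling of $[n]$. Only two algebras will occur: the bounded random variables with $\phi=\esper$, and the group algebra of $\sym(n)$.

The joint cumulant $\kappa(x_1,\ldots,x_r)$ of elements of $\Acal$ is the coefficient of $z_1\cdots z_r$ in the formal series
$$\log\phi(\E^{z_1x_1}\cdots\E^{z_rx_r}).$$
It is multilinear, and it is invariant under cyclic permutations of its arguments because $\phi$ is tracial. It is the usual polynomial in the moments, the factors being kept in their order. Thus $\kappa(x,y)=\phi(xy)-\phi(x)\phi(y)$, and
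\begin{equation}
\kappa(x,y,z)=\phi(xyz)-\phi(xy)\phi(z)-\phi(xz)\phi(y)-\phi(yz)\phi(x)+2\,\phi(x)\phi(y)\phi(z).\label{eq:third}
\end{equation}

We name three ways in which injective tuples may overlap:
\begin{itemize}
\item $(\bi,\bj)$ has type $(a,b)$ if the only coincidence between entries is $i_a=j_b$;
\item $(\bi,\bj,\bl)$ has type $(a,b,c)$ if the only coincidences are $i_a=j_b=l_c$;
\item $(\bi,\bj,\bl)$ has type $(a,b;c,d)$, with $b\neq c$, if the only coincidences are $i_a=j_b$ and $j_c=l_d$.
\end{itemize}
The next statement, proved in Section \ref{sec:three}, is all that we need to know about the models.

\begin{proposition}[The three models are local]\label{prop:local}
For each family, each $m$ and each $n$, there are a local structure and kernels $K_f$, $f\in\basis(k)$, with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} The local averages $\av[K_f(\bi)]$ are self-adjoint, and their joint moments under $\phi$ are those of the random variables $T_n(f)$.
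\item\label{L2} If $\bi$ is injective, then $\phi(K_f(\bi))=f(m)$.
\item\label{L3} For a pair or a triple of type $\theta$,
$$\phi(K_f(\bi)K_g(\bj))=(f\join g)_\theta(m)\qquad;\qquad\phi(K_f(\bi)K_g(\bj)K_h(\bl))=(f\join g\join h)_\theta(m),$$
where $(f\join g)_\theta$ and $(f\join g\join h)_\theta$ are explicit elements of $\obs$, independent of $m$ and $n$.
\end{enumerate}
\end{proposition}

By \ref{L1} and multilinearity, if $\bi^1,\ldots,\bi^r$ are independent copies of $\bi$, then
\begin{equation}
\kappa(T_n(f_1),\ldots,T_n(f_r))=\av\big[\kappa(K_{f_1}(\bi^1),\ldots,K_{f_r}(\bi^r))\big].\label{eq:expand}
\end{equation}

\subsection{The spanning tree bound}

The \emph{intersection graph} of sets $I_1,\ldots,I_r$ has vertex set $[r]$, and it joins $p\neq q$ when $I_p\cap I_q\neq\emptyset$. We write $\ST(G)$ for the number of spanning trees of a graph $G$, which is $0$ if $G$ is disconnected.

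\begin{lemma}[Tree bound]\label{lem:tree}
Let $x_p\in\Acal_{I_p}$ with $\|x_p\|\leq1$ for $p\in[r]$, and let $G$ be the intersection graph of the sets $I_p$. Then
$$|\kappa(x_1,\ldots,x_r)|\leq2^{r-1}\,\ST(G).$$
\end{lemma}

\begin{proof}
We argue by induction on $r$, the case $r=1$ being $|\phi(x_1)|\leq1$. Let $r\geq2$. If the vertex $1$ is isolated, then $\phi(\E^{z_1x_1})$ factors out of $\phi(\E^{z_1x_1}\cdots\E^{z_rx_r})$, and the cumulant vanishes. Otherwise, let $p$ be the smallest neighbour of $1$. We can move $x_1$ past $x_2,\ldots,x_{p-1}$, with which it commutes, and then rotate the list so that it starts with $x_1,x_p$. We may therefore assume that $e=\{1,2\}$ is an edge of $G$.

Put $P=\E^{z_3x_3}\cdots\E^{z_rx_r}$ and $\psi(y)=\phi(yP)/\phi(P)$. Then
$$\partial_z\log\phi(\E^{zy}P)\big|_{z=0}=\psi(y),$$
$$\partial_{z_1}\partial_{z_2}\log\phi(\E^{z_1x_1}\E^{z_2x_2}P)\big|_{z_1=z_2=0}=\psi(x_1x_2)-\psi(x_1)\,\psi(x_2).$$
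By the first identity, for $B\subset\{3,\ldots,r\}$ the coefficient of $\prod_{p\in B}z_p$ in $\psi(y)$ is $\kappa(y,x_B)$, where $x_B=(x_p)_{p\in B}$. Taking the coefficient of $z_3\cdots z_r$ in the second identity gives
\begin{equation}
\kappa(x_1,\ldots,x_r)=\kappa(x_1x_2,x_3,\ldots,x_r)-\sum_{B\sqcup C=\{3,\ldots,r\}}\kappa(x_1,x_B)\,\kappa(x_2,x_C).\label{eq:product}
\end{equation}
All the cumulants on the right have fewer than $r$ arguments. Let $\ST_e(G)$ be the number of spanning trees of $G$ that contain $e$.
\begin{itemize}
\item The product $x_1x_2$ lies in $\Acal_{I_1\cup I_2}$ and has norm at most $1$. The intersection graph of $I_1\cup I_2,I_3,\ldots,I_r$ is obtained from $G$ by contracting $e$ and merging parallel edges. Each of its spanning trees is the contraction of at least one spanning tree of $G$ containing $e$. So the first term of \eqref{eq:product} has modulus at most $2^{r-2}\,\ST_e(G)$.
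\item Deleting $e$ is a bijection from the spanning trees of $G$ containing $e$ to the pairs of trees in $G$ with vertex sets $\{1\}\cup B$ and $\{2\}\cup C$, for some $B\sqcup C=\{3,\ldots,r\}$. Since $2^{|B|}2^{|C|}=2^{r-2}$, the sum in \eqref{eq:product} also has modulus at most $2^{r-2}\,\ST_e(G)$.
\end{itemize}
The two bounds add up to $2^{r-1}\,\ST_e(G)\leq2^{r-1}\,\ST(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Let $G$ be the intersection graph of the sets of entries of $\bi^1,\ldots,\bi^r$. Every entry of $\bi$ is uniform in $[n]$, so $\bi$ meets a given tuple with probability at most $k^2/n=\eps_n$. By removing leaves one at a time, we see that a given tree on $[r]$ is contained in $G$ with probability at most $\eps_n^{r-1}$. There are $r^{r-2}$ such trees by Cayley's formula. Hence, by \eqref{eq:expand} and Lemma \ref{lem:tree},
\[|\kappa^{(r)}(T_n(f))|\leq2^{r-1}\,\av[\ST(G)]\leq r^{r-2}\,(2\eps_n)^{r-1}.\qedhere\]
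\end{proof}

\begin{remark}[General dependency graphs]
The proof of Lemma \ref{lem:tree} applies unchanged to random variables bounded by $1$ with an arbitrary dependency graph. Indeed, multiplying two adjacent variables contracts an edge of this graph, and passing to a subfamily restricts it.
\end{remark}

\subsection{The first three cumulants}

Using the observables of \ref{L3}, we define the two linear maps on basis elements by
\begin{align}
k^2\,\kappa_2(f,g)&=\sum_{a,b}\big((f\join g)_{a,b}-f\times g\big);\label{eq:k2}\\
k^4\,\kappa_3(f,g,h)&=\sum_{a,b,c}\big((f\join g\join h)_{a,b,c}-(f\join g)_{a,b}\times h-(f\join h)_{a,c}\times g\label{eq:k3}\\[-2mm]
&\hspace{3cm}-(g\join h)_{b,c}\times f+2\,f\times g\times h\big)\notag\\
&\quad+\sum_{\mathrm{cyc}}\ \sum_{a,\,b\neq c,\,d}\big((f\join g\join h)_{a,b;c,d}-(f\join g)_{a,b}\times h\notag\\[-2mm]
&\hspace{3cm}-(g\join h)_{c,d}\times f+f\times g\times h\big).\notag
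\end{align}
The indices run over $[k]$, and $\sum_{\mathrm{cyc}}$ runs over the three cyclic permutations of $(f,g,h)$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
The tuple $\bi$ fails to be injective with probability at most $\binom k2/n$. By \ref{L2}, we get $|\esper[T_n(f)]-f(m)|\leq2\binom k2/n\leq\eps_n$.

Now take $r\in\{2,3\}$ in \eqref{eq:expand}. By Lemma \ref{lem:tree}, the cumulant under $\av$ is bounded, and it vanishes unless the intersection graph is connected. In that case, list the tuples so that each one after the first meets an earlier one. This shows that they have at most $rk-r+1$ distinct entries. Equality holds exactly when the tuples are injective and each one after the first meets the union of the earlier ones in a single entry. In other words, the tuples have one of the types of \ref{L3}, up to a cyclic permutation in the case $(a,b;c,d)$.

Each type occurs with probability $n^{1-r}+O(n^{-r})$, whereas the probability of having at most $rk-r$ distinct entries is $O(n^{-r})$. So \eqref{eq:expand} equals $n^{1-r}$ times the sum of the cumulants over the types, up to $O(n^{-r})$. By \ref{L2}, \ref{L3} and \eqref{eq:third}, these cumulants are the values at $m$ of the summands of \eqref{eq:k2} and \eqref{eq:k3}. For the type $(a,b;c,d)$, we use here that $\bi$ and $\bl$ are disjoint, so that $\phi(K_f(\bi)K_h(\bl))=f(m)\,h(m)$.
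\end{proof}

\section{Concentration inequalities}\label{sec:concentration}

Hoeffding's idea is to write a U-statistic as a mixture of means of independent variables. To apply it in $\Acal$, we need two standard facts on self-adjoint elements. First, $H\mapsto\phi(\E^H)$ is convex, since by traciality
$$\frac{d^2}{du^2}\,\phi(\E^{H+uH'})\Big|_{u=0}=\int_0^1\phi(y_s^*y_s)\,ds\geq0,\qquad y_s=\E^{sH/2}H'\,\E^{(1-s)H/2}.$$
Second, if $\|H\|\leq1$, then $\phi(\E^{u(H-\phi(H))})\leq\E^{u^2/2}$ for $u\in\R$. This is Hoeffding's lemma \cite{Hoe63} for the spectral measure of $H$, which is supported by $[-1,1]$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
The kernel $K=(K_f+K_f^*)/2$ is self-adjoint and has the same local average $T$ as $K_f$. Put $\overline K=K-\phi(K)$ and $q=\max(1,\lfloor n/k\rfloor)\geq n/(2k)$.

Draw $\bi$, and choose $q$ images of it under permutations of $[n]$, with pairwise disjoint sets of entries. This is possible because $qk\leq n$ or $q=1$. Then apply to all of them one independent uniform permutation of $[n]$. We obtain pairwise disjoint tuples $\bj^1,\ldots,\bj^q$, each with the law of $\bi$, so that
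$$T-\phi(T)=\av\bigg[\frac1q\sum_{p=1}^q\overline K(\bj^p)\bigg].$$
Convexity, locality and Hoeffding's lemma give
$$\phi\big(\E^{u(T-\phi(T))}\big)\leq\av\bigg[\prod_{p=1}^q\phi\big(\E^{u\overline K(\bj^p)/q}\big)\bigg]\leq\E^{u^2/(2q)}.$$
By \ref{L1}, the left-hand side is the Laplace transform of $T_n(f)-\esper[T_n(f)]$. Chernoff's bound with $u=\pm qx$ yields the first inequality.

For the second one, we may assume $x\leq2$. If $x\leq3\eps_n$, then $nx^2/(9k^2)\leq x/3<\log2$, and there is nothing to prove. If $x>3\eps_n$, then by item (2) the event implies $|T_n(f)-\esper[T_n(f)]|\geq2x/3$, which has probability at most $2\exp(-nx^2/(9k))$.
\end{proof}

\section{The kernels of the three models}\label{sec:three}

We now prove Proposition \ref{prop:local}, which completes the proof of Theorem \ref{thm:main}.

\subsection{Random graphs}

Let $\Acal_I$ be the algebra of bounded random variables that are functions of $(X_i)_{i\in I}$ and $(U_{\{i,j\}})_{\{i,j\}\subset I}$, and let $\phi=\esper$. As in \cite{FMN20}, we take
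$$K_F(\bi)=\prod_{\{a,b\}\in E_F}\mathbf 1\big(i_a\text{ and }i_b\text{ are adjacent in }G_n(\gamma)\big).$$
Its local average is $t(F,M_n(\gamma))$, which is \ref{L1}. Integrating first over the variables $U_{\{i,j\}}$ gives \ref{L2}.

Define $(F\join F')_\theta$ and $(F\join F'\join F'')_\theta$ by identifying vertices of the disjoint union as prescribed by $\theta$. On tuples of type $\theta$, the product of the kernels is the kernel of this glued graph at an injective tuple. Hence \ref{L3} follows from \ref{L2} for the glued graph.

\subsection{Random permutations}\label{sec:perm}

Let $(\xi_i,\eta_i)_{i\in[n]}$ be the independent points that define $\sigma_n(\pi)$. Let $\Acal_I$ consist of the bounded functions of $(\xi_i,\eta_i)_{i\in I}$, and let $\phi=\esper$. Take further independent uniform variables $U_a,V_a$ in $[0,1]$, for $a\in[k]$. We define $K_\tau(\bi)$ as the probability, over these variables only, that the $k$ points
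$$\big((\xi_{i_a},U_a),\ (\eta_{i_a},V_a)\big),\qquad a\in[k],$$
have pattern $\tau$, each of the two coordinates being ordered lexicographically. This is the kernel of \cite{FMN20}, described as a rule for breaking ties.

If $\bi$ is injective, there are almost surely no ties, and $K_\tau(\bi)$ is the indicator that the points $(\xi_{i_a},\eta_{i_a})$ have pattern $\tau$. This gives \ref{L2}, and it shows that the average over injective tuples is $t(\tau,\sigma_n(\pi))$. Next, let $R_i$ and $R'_i$ be the ranks of $\xi_i$ and $\eta_i$ in the sample, and let $\bi$ be uniform in $[n]^k$. Given the sample, the points $\frac1n(R_{i_a}-1+U_a,\,R'_{i_a}-1+V_a)$ are independent with law $M_n(\pi)$, and their coordinates are in the lexicographic order above. So the average over $[n]^k$ is $t(\tau,M_n(\pi))$, and \ref{L1} holds in both cases.

Consider finally injective tuples $\bi^1,\ldots,\bi^r$ with $N$ distinct entries in all. The pattern $\sigma$ of the $N$ corresponding points has law $t(\cdot,\pi)$. By exchangeability, given $\sigma$, the $N$ entries label the points of its diagram uniformly at random. Therefore,
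\begin{equation}
\esper\big[K_{\tau_1}(\bi^1)\cdots K_{\tau_r}(\bi^r)\big]=\sum_{\sigma\in\sym(N)}c_\sigma\,t(\sigma,\pi),\label{eq:shuffle}
\end{equation}
where $c_\sigma$ is the proportion of the $N!$ labellings for which, for every $p$, the points labelled by $\bi^p$ have pattern $\tau_p$. The element $\sum_\sigma c_\sigma\,\sigma$ of $\obs$ depends only on the $\tau_p$ and on the coincidences between the tuples, which proves \ref{L3}. For two disjoint tuples, of any lengths, this element is $\tau_1\times\tau_2$. So \eqref{eq:shuffle} and independence also show that evaluation at $\pi$ is multiplicative.

\subsection{Random integer partitions}

Let $\Acal=\CC\sym(n)$, with the operator norm of the regular representation, in which permutations have norm $1$. Let $\Acal_I$ be spanned by the permutations that fix every point outside $I$. The functional $\phi=\esper[\chi^{\lambda_n(\omega)}]$ is a mixture of normalised traces, hence a tracial state. By \eqref{eq:thoma}, this is a local structure. We shall use the rule
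\begin{equation}
(i\ u_1\,\cdots\,u_p)\,(i\ v_1\,\cdots\,v_q)=(i\ v_1\,\cdots\,v_q\ u_1\,\cdots\,u_p)\label{eq:merge}
\end{equation}
for two cycles whose only common point is $i$. Cycles of length $1$ are allowed.

\begin{lemma}[Frobenius moments as local averages]\label{lem:jm}
For $\bj\in[n]^k$, let $i$ be the largest entry of $\bj$ and $q$ its multiplicity, and set
$$C(\bj)=\big(2^{-q}-(-2)^{-q}\big)\prod_{a\,:\,j_a<i}(j_a\ i),$$
where the transpositions are multiplied in increasing order of $a$. Then $C$ is a kernel, and its local average acts on $V^\lambda$ as the scalar $t(k,\omega(\lambda))$. If $\bj$ is injective, then $C(\bj)$ is a cycle through its $k$ entries.
\end{lemma}

\begin{proof}
The coefficient is $0$ or $2^{1-q}$, so $C$ is a kernel. If $\bj$ is injective, the coefficient is $1$, and the product is a $k$-cycle by \eqref{eq:merge}.

Consider the Jucys--Murphy elements $J_i=\sum_{j<i}(j\ i)$. We view $J_i\pm\frac12$ as a sum over $j\in[i]$ whose last term is $\pm\frac12$, and we expand $(J_i+\frac12)^k-(J_i-\frac12)^k$ over the tuples $\bj\in[i]^k$. The tuples that avoid $i$ cancel, and every other tuple contributes $C(\bj)$. Hence
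\begin{equation}
\sum_{\bj\in[n]^k}C(\bj)=\sum_{i=1}^n\Big(\big(J_i+\tfrac12\big)^k-\big(J_i-\tfrac12\big)^k\Big).\label{eq:jm}
\end{equation}
By \cite{Juc74,Mur81}, $V^\lambda$ has a basis indexed by the standard tableaux of shape $\lambda$, in which $J_i$ is diagonal. Its eigenvalue is the content (column minus row) of the box containing $i$. So \eqref{eq:jm} acts on every basis vector as the sum of $(c+\frac12)^k-(c-\frac12)^k$ over the contents $c$ of the boxes of $\lambda$. Along the hook of the $s$-th diagonal box, the contents run from $-b_s+\frac12$ to $a_s-\frac12$, and the sum telescopes to $a_s^k-(-b_s)^k$. The total is $n^k\,t(k,\omega(\lambda))$.
\end{proof}

Given a partition $\rho$ of $k$, cut $\bi\in[n]^k$ into consecutive blocks of lengths $\rho_1,\rho_2,\ldots$, and let $K_\rho(\bi)$ be the product of the values of $C$ on these blocks. This is a kernel. Its local average is the product of those of the blocks, so it acts on $V^\lambda$ as the real scalar $t(\rho,\omega(\lambda))$. This gives \ref{L1}.

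If $\bi$ is injective, then $K_\rho(\bi)$ is a permutation of its entries with one cycle on each block, and \ref{L2} follows from \eqref{eq:thoma}. On tuples of type $\theta$, each new factor of $K_\rho(\bi)K_\mu(\bj)$ or $K_\rho(\bi)K_\mu(\bj)K_\nu(\bl)$ shares exactly one entry with the preceding ones. By \eqref{eq:merge}, the cycles of the product are obtained by merging the blocks that meet. Their lengths form a partition which depends only on $\theta$ and on $\rho,\mu,\nu$. We call it $(\rho\join\mu)_\theta$ or $(\rho\join\mu\join\nu)_\theta$, and \eqref{eq:thoma} gives \ref{L3}. Proposition \ref{prop:local} is proved.\qed

\begin{example}
Two $k$-cycles with one common point merge into a $(2k-1)$-cycle. Thus, for the one-part partition $(k)$, formula \eqref{eq:k2} reads $\sigma^2=t(2k-1,\omega)-t(k,\omega)^2$.
\end{example}

\section{Mod-Gaussian convergence and moduli spaces}\label{sec:moduli}

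\subsection{The probabilistic estimates}

We use two published results, valid for any bounded real random variable $S$ with positive variance. Let $Y=(S-\esper[S])/\sqrt{\var(S)}$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} If $|\kappa^{(r)}(S)|\leq N(2D)^{r-1}r^{r-2}$ for all $r\geq1$, then $\dkol(Y,Z)\leq76.36\,ND^2/\var(S)^{3/2}$; see \cite[Corollary 30]{FMN19}.
\item\label{B} Suppose that $|\kappa^{(r)}(Y)|\leq(r-2)!/\Delta^{r-2}$ for all $r\geq3$. Let $\Lambda(u)=\log\esper[\E^{uY}]$ and $\Lambda^*(y)=\sup_u(uy-\Lambda(u))$. Then, for $0\leq y\leq c\Delta$,
$$\proba[Y\geq y]=\E^{y^2/2-\Lambda^*(y)}\,\proba[Z\geq y]\,\Big(1+O\Big(\frac{1+y}{\Delta}\Big)\Big),$$
where $c>0$ and the implied constant are universal; see \cite[Theorem 2.1]{DJS22}, which follows \cite[Chapter 2]{SS91}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:estimates}]
By Theorem \ref{thm:main}, $v_n=\sigma^2+O(n^{-1})$ and $v_n\leq2$.

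In the series of $\log\esper[\E^{zX_n}]$, the terms of orders $2$ and $3$ are $t_nz^2/2$ and $(L+O(n^{-1}))z^3/6$. Since $r^{r-2}\leq\E^r\,r!$, the remaining terms add up in modulus to at most $\eps_n^{-1}\sum_{r\geq4}(2\E|z|\eps_n^{1/3})^r$. This is $O(\eps_n^{1/3})$ on compact sets, which proves (0).

Item (1) is \ref{A} for $S=N_nT_n$. Its error term is $o(\eps_n^\delta)$, so it implies (3) when $B$ is a bounded interval. A Jordan measurable set lies between two finite unions of such intervals with arbitrarily close measures, whence (3) in general.

For (2), we have $|\kappa^{(r)}(Y_n)|\leq r^{r-2}\,2^{r-1}\,v_n^{-r/2}\,\eps_n^{(r-2)/2}$ and $r^{r-2}\leq\E^r(r-2)!$. So \ref{B} applies to $\pm Y_n$ for large $n$, with $\Delta$ a constant multiple of $\sqrt n$. For $|u|\leq\Delta/2$,
$$\Lambda(u)=\frac{u^2}2+\kappa^{(3)}(\pm Y_n)\,\frac{u^3}6+O\Big(\frac{u^4}n\Big)\qquad;\qquad\Lambda'(u)=u+O\Big(\frac{u^2}{\sqrt n}\Big).$$
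The supremum defining $\Lambda^*(y_n)$ is thus attained at $u=y_n+O(y_n^2/\sqrt n)$, and
$$\frac{y_n^2}2-\Lambda^*(y_n)=\kappa^{(3)}(\pm Y_n)\,\frac{y_n^3}6+O\Big(\frac{y_n^4}n\Big)=\pm\frac{L\sqrt{\eps_n}}{6\sigma^3}\,y_n^3+o(1).$$
Together with the usual equivalent of the Gaussian tail, this is the first claim of (2). The second claim follows from the first along subsequences on which $y_n\to+\infty$, and from (1) along subsequences on which $y_n$ is bounded above.

Finally, centring at $f(m)$ shifts $Y_n$ by at most $\sqrt{\eps_n/v_n}\leq2\sqrt{\eps_n}\,v_n^{-3/2}$. A shift of order $n^{-1/2}$ does not affect (2). For graphs and permutations, $K_f$ takes its values in $[0,1]$, so $2K_f-1$ is also a kernel, and the proof of Theorem \ref{thm:main}\,(1) applies to $2T_n-1$. By \ref{A}, item (1) then holds with the constant $76.36/8<10$ before the shift, and with the constant $12$ after it. Item (3) follows as before.
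\end{proof}

\subsection{The three moduli spaces}

In the terminology of \cite[Section 6]{FMN20}, the pair $(\Mcal,\obs)$ is a \emph{mod-Gaussian moduli space} if $\Mcal$ is compact and metrisable, and if:
\begin{enumerate}[label=(MS\arabic*)]
\item evaluation is a morphism from $\obs$ onto a dense subalgebra of the continuous functions on $\Mcal$;
\item $M_n(m)\to m$ in probability, for every $m$;
\item there are sequences $N_{n,k}\to\infty$ and $D_{n,k}$, and linear maps $\kappa_2$ and $\kappa_3$ with values in $\obs$, such that for all $m$ and $f\in\basis(k)$, the variables $N_{n,k}\,f(M_n(m))$ satisfy Definition \ref{def:mc} with parameters $(D_{n,k},N_{n,k},1)$ and limits $\kappa_2(f,f)(m)$ and $\kappa_3(f,f,f)(m)$.
\end{enumerate}
Here $k\geq1$, the observables of degree $0$ being constants.

\begin{theorem}[Three mod-Gaussian moduli spaces]
The space of graphons, the space of permutons and the Thoma simplex, with their algebras of observables, are mod-Gaussian moduli spaces with $N_{n,k}=n^k$ and $D_{n,k}=k^2n^{k-1}$.
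\end{theorem}

\begin{proof}
The three spaces carry respectively the cut metric, the weak topology and the topology of coordinatewise convergence. It is known that they are compact and metrisable, and that $m_n\to m$ if and only if $f(m_n)\to f(m)$ for every basis element $f$. See \cite{LS07,BCLSV08} for graphons, \cite{HKMRS13} for permutons, and \cite[Chapter 12]{Mel17} for the Thoma simplex. Since evaluation is multiplicative, the Stone--Weierstrass theorem gives (MS1). There are countably many basis elements, so Theorem \ref{thm:main}\,(3) and the Borel--Cantelli lemma give (MS2). The first two items of Theorem \ref{thm:main} give (MS3).
\end{proof}

\begin{remark}[Comparison of the formulas]
The maps \eqref{eq:k2} and \eqref{eq:k3} agree with those of \cite{FMN20}. For graphs, the formulas are identical. For partitions, it suffices to group the positions in $[k]$ according to their blocks, which produces weights such as $\rho_a\mu_b$. For permutations, we sort the labellings in \eqref{eq:shuffle} by the horizontal ranks of the shared points within each pattern. This shows that our glued observables are the means over these ranks of the amalgamated shuffle products of \cite{FMN20}, so the sums over all positions coincide.
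\end{remark}

\end{document}
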